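# The Euler class of a flat bundle and Chern's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to finite coverings and semisimplification, the algebraic holonomy groups of flat real vector bundles with non-zero Euler class. Apart from scalars, they are the products of special linear and symplectic groups in their standard representations. Chern's conjecture on the Euler number of closed affine manifolds follows for every other linear holonomy. Using a Poincaré–Hopf type formula, we also extend the Kostant–Sullivan theorem from affine space to two classes of proper domains.

## 1. Introduction and the statement of the main result

Let $M$ be a closed, connected, smooth manifold. Let $E$ be an oriented flat real vector bundle of positive rank over $M$, with fibre $V$.

Choose a composition series of the holonomy representation on $V$, and let $\operatorname{gr}V$ be the direct sum of its irreducible quotients. Let $G$ be the identity component, as a Lie group, of the Zariski closure of the holonomy in $GL(\operatorname{gr}V)$. This group is reductive, and is unchanged when $M$ is replaced by a finite covering. We study it under the following assumption.

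**Basic Assumption 1.0.** The Euler class $e(E)\in H^*(M,\mathbf R)$ is not zero.

Our main result is the following.

**Theorem 1.1.** *Under the Basic Assumption 1.0, there is a decomposition into even dimensional subspaces*
$$\operatorname{gr}V=V_1\oplus\cdots\oplus V_s$$
*such that*
$$G=A\times G_1\times\cdots\times G_s. \tag{1.1}$$
*Here $G_i$ is either $SL(V_i)$ or the group $Sp(V_i)$ of a symplectic form on $V_i$, and it acts trivially on the other summands. The group $A$ acts on each $V_i$ by positive scalars.*

Every such product $G_1\times\cdots\times G_s$ occurs; see Lemma 2.4.

Our motivation is Chern's conjecture. It asserts that $\chi(M)=0$ whenever $M$ is *affine*, that is, whenever $TM$ carries a flat torsion free connection. Feng, Li and Zhang [FLZ] used superconnections to count the Euler number at the singularities of a bundle map. Feng and Zhang [FZ] later used superconnections to obtain a counting formula for flat bundles, with Chern's conjecture in view.

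Flatness alone is not enough. Milnor [Mi] constructed flat plane bundles with non-zero Euler class, and Smillie [Sm] constructed manifolds with flat tangent bundle and $\chi(M)\ne0$.

The conjecture was proved by Benzécri [Bz] for surfaces, and by Kostant and Sullivan [KS] for complete manifolds. It holds for amenable holonomy by Hirsch and Thurston [HT], and for complex or pseudo-orthogonal holonomy by Chern–Weil theory. Bucher and Gelander [BG] treated manifolds which are locally products of hyperbolic planes. We will also use the following result.

**Proposition 1.2** (Klingler [Kl])**.** *A closed affine manifold with a parallel volume form has zero Euler number.*

Theorem 1.1 proves Chern's conjecture for all linear holonomy groups not of the form (1.1). It does **not** prove the full conjecture, since the groups (1.1) remain. For these we obtain partial results. In particular, we prove the conjecture for a compact quotient of a domain $\Omega\subset\mathbf R^{2n}$ in two cases:

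* the complement of $\Omega$ contains no affine $n$-plane;
* the composition factors of the linear holonomy have dimension at most three.

Theorem 1.1 is proved in Section 2. Section 3 contains a Poincaré–Hopf type formula which controls the translational part of the holonomy. Quotients of domains are treated in Section 4.

## 2. A proof of Theorem 1.1

We start from the Chern–Weil argument behind [KS], and then examine how the Pfaffian transforms under a Weyl group.

A finite covering induces an injection on real cohomology. We may therefore assume that the holonomy on $\operatorname{gr}V$ lies in $G$. A filtered vector bundle is isomorphic to its associated graded bundle, so we may also assume that $V=\operatorname{gr}V$. The real Euler class vanishes in odd rank, so $\dim V=2n$.

By Mostow's theorem [Mo1], $G$ is stable under transposition for some Euclidean metric on $V$. Then $\theta(X)=-X^t$ is an involution of the Lie algebra $\mathfrak g$ of $G$. The group $K=G\cap SO(V)$ is a connected maximal compact subgroup, with Lie algebra $\mathfrak k=\mathfrak g^\theta$.

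Let $\mathfrak t$ be a maximal abelian subalgebra of $\mathfrak k$. Write the weights of $\mathfrak t_{\mathbf C}$ on $V_{\mathbf C}$, with multiplicity, as $\pm\mu_1,\dots,\pm\mu_n$. Up to a non-zero constant, the Pfaffian restricts to $\mathfrak t_{\mathbf C}$ as
$$P=\mu_1\cdots\mu_n. \tag{2.1}$$

We now introduce an auxiliary Lie algebra. The centralizer $\mathfrak c$ of $\mathfrak t$ in $\mathfrak g$ is a Cartan subalgebra, and $\mathfrak c^\theta=\mathfrak t$ (cf. [Kn, Proposition 6.60]). In particular, no root of $\mathfrak g_{\mathbf C}$ vanishes on $\mathfrak t$. A generic element of $\sqrt{-1}\,\mathfrak t$ thus defines a system of simple roots which is permuted by $\theta$.

Choose Chevalley generators $e_\alpha,f_\alpha,h_\alpha$ for these simple roots. Define an involution $\sigma$ of $\mathfrak g_{\mathbf C}$ by
$$\sigma|_{\mathfrak c_{\mathbf C}}=\theta,\qquad \sigma(e_\alpha)=e_{\theta\alpha},\qquad \sigma(f_\alpha)=f_{\theta\alpha}. \tag{2.2}$$
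Its fixed algebra $\mathfrak q$ is reductive, with Cartan subalgebra $\mathfrak t_{\mathbf C}$. Let $W$ be the Weyl group of $\mathfrak q$. Let $J\subset\mathbf C[\mathfrak t_{\mathbf C}]$ be the ideal generated by the homogeneous $W$-invariants of positive degree.

**Lemma 2.1.** *One has $P\notin J$.*

**Proof.** We first recall why every $W$-invariant polynomial is the restriction of an invariant polynomial on $\mathfrak g_{\mathbf C}$.

Write the sum of the positive coroots as $h=\sum_\alpha c_\alpha h_\alpha$, and set
$$e=\sum_\alpha e_\alpha,\qquad f=\sum_\alpha c_\alpha f_\alpha .$$
Then $(e,h,f)$ is a principal $\mathfrak{sl}_2$-triple of $\mathfrak g_{\mathbf C}$. It lies in $\mathfrak q$, because $c_{\theta\alpha}=c_\alpha$. On $\mathfrak q$, the operator $\operatorname{ad}h$ has even eigenvalues and kernel $\mathfrak t_{\mathbf C}$. Hence the triple is principal in $\mathfrak q$ as well.

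By Kostant's theorem [Ko], restriction identifies the invariant polynomials of a reductive Lie algebra with all polynomials on the affine space $e+\ker(\operatorname{ad}f)$. This affine space for $\mathfrak q$ is an affine subspace of the one for $\mathfrak g_{\mathbf C}$. So every invariant polynomial on $\mathfrak q$ extends to one on $\mathfrak g_{\mathbf C}$. Chevalley's restriction theorem now gives the assertion. If $\mathfrak g$ is abelian, the assertion is immediate.

Suppose that $P\in J$. Then
$$P=\sum_j a_j\,p_j|_{\mathfrak t_{\mathbf C}}, \tag{2.3}$$
where the $p_j$ are homogeneous invariant polynomials of positive degree on $\mathfrak g_{\mathbf C}$. Both $P$ and the $p_j|_{\mathfrak t_{\mathbf C}}$ are invariant under the Weyl group of $K$. After averaging over that group, the same holds for the $a_j$. Thus (2.3) extends to an identity of $K$-invariant polynomials on $\mathfrak k$.

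Reduce the structure group of $E$ to $K$, and apply the Chern–Weil homomorphism to this identity. The left hand side gives a non-zero multiple of $e(E)$. The class of each $p_j$ is a characteristic class of the underlying $G$-bundle, so it vanishes by flatness. This contradicts the Basic Assumption 1.0. Q.E.D.

**Lemma 2.2.** *The weights $\mu_1,\dots,\mu_n$ are non-zero and pairwise non-proportional. Each of them is proportional to a root of $\mathfrak q$.*

**Proof.** By Lemma 2.1, $P\neq0$. The group $W$ permutes the weights of the $\mathfrak q$-module $V_{\mathbf C}$. Hence $wP=\varepsilon(w)P$ for a character $\varepsilon:W\to\{\pm1\}$.

Let $s_\beta$ denote the reflection in a root $\beta$ of $\mathfrak q$, and set
$$\Delta=\prod_{\beta>0,\ \varepsilon(s_\beta)=-1}\beta . \tag{2.4}$$
If $\varepsilon(s_\beta)=-1$, then $P$ vanishes on $\ker\beta$. Therefore $\Delta$ divides $P$.

A simple reflection $s_\beta$ changes the sign of $\beta$ and permutes the other positive roots. Since $\varepsilon$ is constant on conjugacy classes, it follows that $s_\beta\Delta=\varepsilon(s_\beta)\Delta$. Thus $P/\Delta$ is a homogeneous $W$-invariant. By Lemma 2.1, it is a constant. The lemma follows by comparing the linear factors in (2.1) and (2.4). Q.E.D.

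**Lemma 2.3.** *There is a decomposition $V_{\mathbf C}=U_1\oplus\cdots\oplus U_s$ such that $\mathfrak q=\mathfrak{sp}(U_1)\oplus\cdots\oplus\mathfrak{sp}(U_s)$.*

**Proof.** The centre of $\mathfrak q$ lies in $\mathfrak t_{\mathbf C}$, and all weights vanish on it by Lemma 2.2. As $V_{\mathbf C}$ is faithful, $\mathfrak q$ is semisimple.

Let $U$ be an irreducible summand of $V_{\mathbf C}$. Its highest weight is a non-zero multiple of a root. So exactly one simple ideal $\mathfrak q'$ of $\mathfrak q$ acts non-trivially on $U$.

Let $\omega$ be a weight of $U$ of least length. If $\langle\omega,\beta^\vee\rangle\ge2$ for a root $\beta$, then $\omega-\beta$ is a shorter weight. Hence
$$\langle\omega,\beta^\vee\rangle\in\{0,\pm1\}\quad\text{for all roots }\beta. \tag{2.5}$$
By Lemma 2.2, $\omega$ is a positive multiple of a root $\alpha$. By (2.5), $\alpha=2\omega$. So all the integers $\langle\alpha,\beta^\vee\rangle$ are even.

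Every root is conjugate to a simple root. The Dynkin diagrams then show that $\mathfrak q'$ has type $C_m$ for some $m\ge1$, and that $\alpha$ is a long root. Here $C_1=A_1$ and $C_2=B_2$.

In the usual coordinates, the roots of $\mathfrak q'$ are $\pm2x_i$ and $\pm x_i\pm x_j$. We have just shown that all the $\pm x_i$ are weights of $U$. Any two weights of $U$ differ by an element of the root lattice, so every weight is an integral vector with odd coordinate sum. Such a vector is not proportional to $x_i\pm x_j$.

By Lemma 2.2, the weights of $U$ are therefore exactly the $\pm x_i$, each with multiplicity one. Thus $U$ is the standard representation of $\mathfrak q'$. A second summand belonging to $\mathfrak q'$ would repeat these weights, which Lemma 2.2 forbids. Finally, every simple ideal acts on some summand, by faithfulness. Q.E.D.

We now return to $\mathfrak g$. Let $\alpha$ be a simple root of $\mathfrak g_{\mathbf C}$. The element $e_\alpha+\sigma(e_\alpha)$ of $\mathfrak q$ is non-zero and has non-zero weight $\alpha|_{\mathfrak t_{\mathbf C}}$. So this weight is a root of one of the $\mathfrak{sp}(U_i)$.

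Such a weight does not occur in $\operatorname{Hom}(U_j,U_l)$ unless $j=l=i$. Hence $e_\alpha\in\mathfrak{sl}(U_i)$, and likewise $f_\alpha\in\mathfrak{sl}(U_i)$. These elements generate the derived algebra, so
$$[\mathfrak g_{\mathbf C},\mathfrak g_{\mathbf C}]=\bigoplus_i\mathfrak s_i,\qquad \mathfrak{sp}(U_i)\subset\mathfrak s_i\subset\mathfrak{sl}(U_i). \tag{2.6}$$
The $\mathfrak{sp}(U_i)$-module $\mathfrak{sl}(U_i)/\mathfrak{sp}(U_i)$ is the primitive part of $\Lambda^2U_i$, which is zero or irreducible. Thus $\mathfrak s_i$ equals $\mathfrak{sp}(U_i)$ or $\mathfrak{sl}(U_i)$.

Complex conjugation on $V_{\mathbf C}$ exchanges the weight spaces of $\mu$ and $-\mu$. It therefore preserves each $U_i$, so that $U_i=V_i\otimes\mathbf C$ for a real subspace $V_i$. It also preserves $\mathfrak s_i$. In the symplectic case, the invariant form is unique up to a scalar, and so can be taken real.

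By Schur's lemma, the centre of $\mathfrak g$ acts by a real scalar on each $V_i$. Since $G$ is connected, we get (1.1). This completes the proof of Theorem 1.1. Q.E.D.

The next lemma shows that the list in Theorem 1.1 cannot be shortened.

**Lemma 2.4.** *Let $S=G_1\times\cdots\times G_s\subset GL(2n,\mathbf R)$ be a product as in Theorem 1.1. There is a flat bundle over a closed oriented $2n$-manifold, with non-zero Euler number, whose holonomy is dense in $S$.*

**Proof.** By [Mi], a closed surface $\Sigma$ of genus two carries a flat $SL(2,\mathbf R)$-bundle with non-zero Euler number. The external sum of $n$ copies has non-zero Euler number on $\Sigma^n$. Its holonomy lies in $SL(2,\mathbf R)^n\subset S$.

Attach finitely many circles to $\Sigma^n$, and assign to them generators of a dense subgroup of $S$. Pull the resulting flat bundle back to the connected sum of $\Sigma^n$ with the same number of copies of $S^1\times S^{2n-1}$. The bundle is topologically trivial over the circles, so the Euler number is unchanged. Q.E.D.

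## 3. A Poincaré–Hopf formula for affine manifolds

Let $M$ be a closed connected affine manifold of positive dimension, modelled on a vector space $V$. Let $D:\widetilde M\to V$ be its developing map, and let $\Gamma\subset\operatorname{Aff}(V)$ be its holonomy group. We take $E=TM$.

Let $H$ be the identity component of the Zariski closure of $\Gamma$, with Lie algebra $\mathfrak h\subset V\rtimes\mathfrak{gl}(V)$. The action on $\operatorname{gr}V$ gives a surjection $H\to G$. Its kernel $U$ is unipotent, with Lie algebra $\mathfrak u$. Set
$$T=\mathfrak h\cap V. \tag{3.1}$$
This is the space of translations contained in $H$.

Any counterexample to Chern's conjecture has a finite covering which satisfies the following assumption.

**Basic Assumption 3.0.** One has $\chi(M)\neq0$ and $\Gamma\subset H$.

**Theorem 3.1.** *Under the Basic Assumption 3.0, $H$ preserves an affine subspace $L$ with direction $T$. The set $Z=D^{-1}(L)/\pi_1(M)$ is a closed affine submanifold of $M$, of positive dimension, and*
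$$\chi(M)=\chi(Z). \tag{3.2}$$

**Proof.** Choose a Levi decomposition $\mathfrak h=\mathfrak l\oplus\mathfrak u$, where $\mathfrak l\cong\mathfrak g$ acts completely reducibly on $V\oplus\mathbf R$ (cf. [Mo2]). Then $\mathfrak l$ fixes a point of $V$, which we take as the origin. It also splits a composition series of the $H$-module $V$.

By Theorem 1.1, we may therefore write $V=V_1\oplus\cdots\oplus V_s$, with
$$\mathfrak u\subset\bigoplus_iV_i\ \oplus\ \bigoplus_{i<j}\operatorname{Hom}(V_j,V_i). \tag{3.3}$$
The summands in (3.3) are irreducible and pairwise non-isomorphic modules over $G_1\times\cdots\times G_s$. So $\mathfrak u$ is the sum of some of them. Hence
$$\mathfrak h=T\oplus(\mathfrak h\cap\mathfrak{gl}(V)).$$
As $T$ is an ideal of $\mathfrak h$, the subspace $L=T$ is preserved by $H$.

Let $\mathcal T\subset TM$ be the flat subbundle with fibre $T$. Choose a smooth splitting $TM=\mathcal T\oplus\mathcal N$. The map $D$, taken modulo $T$, defines a section $\xi$ of $\mathcal N\cong TM/\mathcal T$. Its zero set is $Z$, and its derivative along $Z$ is the projection $TM\to\mathcal N$. In particular, $Z$ is a closed affine submanifold with $TZ=\mathcal T|_Z$.

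Choose a vector field on $Z$ with non-degenerate zeros, and extend it to a section $\eta$ of $\mathcal T$ over $M$. The zeros of $\xi+\eta$ are exactly those of $\eta|_Z$. At such a zero,
$$d(\xi+\eta)=\begin{pmatrix}d(\eta|_Z)&*\\0&\operatorname{Id}_{\mathcal N}\end{pmatrix}. \tag{3.4}$$
The two vector fields thus have the same indices. The Poincaré–Hopf formula gives (3.2).

Finally, suppose that $T=0$. Then $L$ is a fixed point of $\Gamma$. The developing image of a closed affine manifold contains no fixed point of its holonomy [FGH]. So $Z$ is empty, which contradicts (3.2). Q.E.D.

**Corollary 3.2.** *If $\chi(M)\ne0$, then by repeatedly passing to finite coverings and closed affine submanifolds, one reaches a connected manifold of positive dimension which satisfies the Basic Assumption 3.0 and has $T=V$.*

**Proof.** If $T\ne V$, then by (3.2) some component of $Z$ has non-zero Euler number and smaller dimension. We conclude by induction on the dimension. Q.E.D.

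**Corollary 3.3.** *Assume that the linear holonomy of $M$ is irreducible. If $M$ carries a non-zero parallel tensor field of type $(p,q)$ with $p\neq q$, then $\chi(M)=0$.*

**Proof.** Suppose that $\chi(M)\ne0$, and apply Theorem 1.1 to an oriented finite covering. The linear holonomy of $M$ normalizes $G$. Being irreducible, it permutes $V_1,\dots,V_s$ transitively.

Let $a=(a_1,\dots,a_s)$ lie in the Lie algebra of $A$. Averaging over these permutations shows that the scalar $\bar a=\frac1s\sum a_i$ also lies in this Lie algebra. It acts on the given tensor by $(p-q)\bar a$, so $\bar a=0$.

The $V_i$ have equal dimensions, so $a$ has trace zero. Hence $G\subset SL(V)$, and a finite covering of $M$ has a parallel volume form. This contradicts Proposition 1.2. Q.E.D.

**Example 3.4.** Theorem 1.1 gives $\chi(M)=0$ whenever the holonomy of some flat subquotient of $TM$ lies in one of the following groups, possibly enlarged by scalars:

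* $GL(p,\mathbf R)\otimes GL(q,\mathbf R)$, with $p,q\geq2$;
* $SL(2,\mathbf R)$ acting on $\operatorname{Sym}^d\mathbf R^2$, with $d\geq2$;
* $SL(6,\mathbf R)$ acting on $\Lambda^3\mathbf R^6$;
* the split group $E_7$ acting on $\mathbf R^{56}$.

Indeed, none of these contains a product of standard symplectic groups whose representation spaces add up to the whole fibre. The same conclusion holds if two composition factors of $TM$ are isomorphic, or dual, up to a character.

## 4. Quotients of domains

Let $\Omega$ be a connected open subset of $V=\mathbf R^{2n}$, with $n\geq1$. Let $\Gamma\subset\operatorname{Aff}(V)$ act on $\Omega$ freely and properly discontinuously, with compact quotient $M$. Such manifolds are called *Kleinian*; see [DGH] for recent work on their completeness.

The case $\Omega=V$ of the next theorem is that of Kostant and Sullivan [KS].

**Theorem 4.1.** *One has $\chi(M)=0$ in each of the following cases:*

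*(i) $V\setminus\Omega$ contains no affine subspace of dimension $n$;*

*(ii) every composition factor of the linear holonomy has dimension at most three.*

*In particular, Chern's conjecture holds for Kleinian four-manifolds with reducible linear holonomy.*

Call an affine map $\gamma$ of $\mathbf R^{2m}$ a *saddle* if its linear part has $m$ eigenvalues of modulus greater than one and $m$ of modulus less than one. A saddle has a unique fixed point. Let $L^+$ and $L^-$ be the expanded and the contracted affine $m$-planes through this point.

The following transversality argument is of a kind familiar in the theory of proper affine actions.

**Lemma 4.2.** *Let a group $\Lambda\subset\operatorname{Aff}(\mathbf R^{2m})$ act properly discontinuously on an open set $O$. Let $\gamma\in\Lambda$ be a saddle. If $gL^-$ is transverse to $L^-$ for some $g\in\Lambda$, then $O\cap L^+=\emptyset$.*

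**Proof.** Take the fixed point of $\gamma$ as the origin. Suppose that $x\in O\cap L^+$. Choose a closed ball $B\subset L^-$ about $0$ such that $C=x+B$ lies in $O$.

As $j\to+\infty$, the points $\gamma^{-j}x$ tend to $0$, and the sets $\gamma^{-j}B$ exhaust $L^-$. The planes $\gamma^{-i}x+L^-$ and $g(\gamma^{-j}x+L^-)$ meet in one point, which stays bounded as $i,j\to+\infty$. Hence
$$\gamma^{-i}C\cap g\gamma^{-j}C\neq\emptyset \tag{4.1}$$
for all large $i$ and $j$. Fixing $i$ and varying $j$ contradicts proper discontinuity. Q.E.D.

**Proof of Theorem 4.1 (i).** Suppose that $\chi(M)\ne0$. After passing to a subgroup of finite index, the Basic Assumption 3.0 holds. By Theorem 1.1, the group $[\Gamma,\Gamma]$ acts on $\operatorname{gr}V$ through a Zariski dense subgroup of $S=G_1\times\cdots\times G_s$.

To each element of this subgroup, assign the decreasing list of the logarithms of the moduli of its eigenvalues on each $V_i$. By Benoist's theorem [Be], the closure of the union of the rays through these vectors is a convex cone with non-empty interior in the Weyl chamber of $S$. This cone is invariant under the involution $\iota$ induced by $\gamma\mapsto\gamma^{-1}$.

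If $a$ is an interior point of the cone, then so is $a+\iota a$. On each $V_i$, the entries of $a+\iota a$ are distinct and symmetric about zero. Since $\dim V_i$ is even, half of them are positive and half are negative. The same holds on nearby rays. Thus $[\Gamma,\Gamma]$ contains a saddle $\gamma$ which contracts a half-dimensional subspace of each $V_i$.

If $G_i$ is symplectic, this contracted subspace is Lagrangian. In either case, the elements of $G_i$ which move it to a complementary subspace form a non-empty Zariski open set. Some $g\in\Gamma$ has this property for all $i$ at once.

Then $gL^-$ is transverse to $L^-$, because this holds on each graded piece. By Lemma 4.2, $L^+\subset V\setminus\Omega$, contrary to (i). Q.E.D.

We now turn to (ii), and again suppose that $\chi(M)\ne0$. The coverings in Corollary 3.2 can be taken to correspond to finite index subgroups of $\Gamma$. The submanifolds there are components of $(\Omega\cap L)/\Gamma$. Both operations preserve the Kleinian property and condition (ii).

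By Theorem 1.1 and Selberg's lemma, we may thus assume that the Basic Assumption 3.0 holds, that $\Gamma$ is torsion free, and that
$$T=V,\qquad \dim V_i=2,\qquad S=SL(2,\mathbf R)^n. \tag{4.2}$$

**Lemma 4.3.** *The projection $H\to S$ maps $\Gamma$ isomorphically onto a cocompact lattice.*

**Proof.** The group $\Gamma$ is discrete, since it acts properly discontinuously on $\Omega$.

We first show that $N=\Gamma\cap U$ is trivial. Let $\mathfrak n$ be the Lie algebra of the Zariski closure of $N$. It is an ideal of $\mathfrak h$. By Malcev's theory [R, Chapter II], the integral span of $\log N$ is a lattice in $\mathfrak n$. This lattice is preserved by $\Gamma$.

Suppose that $\mathfrak n\ne0$. A non-zero element $X\in\mathfrak n$ either lies in $V$ or satisfies $[X,V]\ne0$. Since $V\subset\mathfrak h$, it follows that $T'=\mathfrak n\cap V$ is not zero.

By (3.3), the complex composition factors of $T'$ have dimension two, and those of $\mathfrak n/T'$ have dimension four. So $T'_{\mathbf C}$ is the largest $\Gamma$-submodule of $\mathfrak n_{\mathbf C}$ whose composition factors all have dimension two. This description is invariant under the field automorphisms of $\mathbf C$, acting through the rational structure of $\mathfrak n$. Hence $T'$ is a rational subspace, and $\Gamma$ preserves a lattice in it.

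By Sullivan's theorem [Su], an oriented flat bundle with integral holonomy has zero real Euler class. Apply this to the subbundle of $TM$ with fibre $T'$. The Whitney formula gives $e(TM)=0$, a contradiction. Thus $N$ is trivial.

Next, let $r\in\Gamma$ lie in the kernel of $H\to S$. Its image in $G$ is central, so $[r,\Gamma]\subset N=\{1\}$. Thus $r$ centralizes $H$, and in particular all translations. It is therefore a translation. So $r\in N$, and $r=1$.

The kernel of $H\to S$ is connected and solvable. By Auslander's theorem [R, Theorem 8.24], the closure of the image of $\Gamma$ has solvable identity component. The Lie algebra of this component is an ideal, by Zariski density, and hence is zero. So the image of $\Gamma$ is discrete.

Consequently, $\Gamma$ acts freely and properly on the product of $n$ hyperbolic planes. The quotient is an aspherical manifold of dimension $2n$. The non-zero class $e(TM)$ is pulled back from $H^{2n}(\Gamma,\mathbf R)$, so this quotient is compact. Q.E.D.

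**Proof of Theorem 4.1 (ii).** We pass freely to subgroups of finite index. By Lemma 4.3 and [R, Theorem 5.22], we can write $\Gamma=\Gamma_1\times\Gamma_2$. Here $\Gamma_1$ is an irreducible lattice in a product $S_1$ of some of the factors of $S$. The group $\Gamma_2$ is a lattice in the product of the remaining factors, and may be trivial.

Let $\mathfrak h_1,\mathfrak h_2$ be the Lie algebras of the Zariski closures of $\Gamma_1,\Gamma_2$ in $\operatorname{Aff}(V)$. They commute and their sum is $\mathfrak h$, so they are ideals. Set
$$W_j=[\mathfrak h_j,V]\subset\mathfrak h_j\cap V,\qquad j=1,2. \tag{4.3}$$
The linear part of $\mathfrak h_1$ kills $W_2$, and that of $\mathfrak h_2$ kills $W_1$. Also, $[\mathfrak h,V]=V$, and no non-zero vector is killed by the linear part of $\mathfrak h$. Hence $V=W_1\oplus W_2$.

View $X\in\mathfrak h_1$ as an affine vector field. Its $W_2$-component is a constant vector. As $X$ commutes with $\mathfrak h_2$, this vector is killed by the linear part of $\mathfrak h_2$, and hence by that of $\mathfrak h$. It is therefore zero. We may thus assume that $\Gamma_1$ acts on $W_1\times W_2$ through the first factor alone.

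The algebra $\mathfrak h_1$ contains the non-zero abelian ideal $W_1$, so it is not semisimple. By Margulis' theorem [Ma, Theorem IX.6.15], every real linear image of an irreducible lattice of real rank at least two has semisimple Zariski closure. Hence $S_1=SL(2,\mathbf R)$.

The algebra $\mathfrak h_2$ acts non-trivially on each of the other $n-1$ composition factors of $V$, so $\dim W_1=2$. Moreover, $\Gamma_1$ has no fixed point in $W_1$, because $W_1\subset\mathfrak h_1$.

Let $\gamma$ be a non-trivial element of $[\Gamma_1,\Gamma_1]$. Its linear part on $W_1$ is a non-trivial element of a torsion free cocompact lattice in $SL(2,\mathbf R)$. So $\gamma$ is a saddle of $W_1$. Some element of $\Gamma_1$ moves its line $L^-$ to a transverse line.

The group $\Gamma_1$ acts properly discontinuously on each slice $\Omega\cap(W_1\times\{y\})$. By Lemma 4.2, the projection $\Omega_1\subset W_1$ of $\Omega$ misses all the lines $gL^+$ with $g\in\Gamma_1$.

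The set $\Omega_1$ is connected, so it lies on one side of each of these lines. The lines are not all parallel. The closed convex hull $C$ of $\Omega_1$ is therefore a $\Gamma_1$-invariant convex set, with non-empty interior, which contains no line.

If $C$ is bounded, then its centre of mass is fixed by $\Gamma_1$. This has been excluded.

If $C$ is unbounded, then its recession cone is a non-zero convex cone in the plane which contains no line. Its one or two extreme rays are permuted by $\Gamma_1$. This contradicts Zariski density in $SL(2,\mathbf R)$.

This completes the proof of Theorem 4.1. Q.E.D.

**Remark 4.4.** By Theorem 1.1 and Corollary 3.2, it suffices to prove Chern's conjecture when $G$ has the form (1.1) and $H$ contains all translations. By Proposition 1.2, one may also assume that $A$ does not preserve volume. For Kleinian manifolds, one may further assume that some $V_i$ has dimension at least four. These cases are left open here.
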